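\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\x{\times}
\def\but{\setminus}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Whitehead theorem in the fine shape of Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

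\begin{abstract}
We prove a Whitehead theorem in fine shape that needs neither local compactness nor any restriction on the fundamental group. A fine shape morphism between connected, locally connected, finite-dimensional Polish spaces is an equivalence if and only if it induces isomorphisms of the Steenrod--Sitnikov homotopy groups. Completeness cannot be omitted here, and under the continuum hypothesis neither can separability.

For arbitrary finite-dimensional Polish spaces, fine shape equivalences are detected by homotopy groups parametrized by the Cantor set.

The algebraic core is a Baire category theorem on $\lim$ and $\lim^1$ of towers of countable non-abelian groups. These results settle four problems of Melikhov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebra}

An element that dies in a direct limit does so at a finite stage, but in general no single stage works for all elements. Melikhov \cite{M2} showed that one stage does work for several direct sequences formed by the functors $\lim$ and $\lim^1$. His result on $\lim^1$ requires abelian groups. The next theorem answers his Problems 1.3 and 1.4 in the affirmative.

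\begin{maintheorem}\label{thmA}
Let $G_{ij}$ be countable groups forming a direct sequence (in $j$) of level maps between towers (in $i$). Suppose that $\colim_j\lim^1_iG_{ij}$ is trivial.

(a) For each $j$ there is a $k\ge j$ such that $\lim^1_iG_{ij}\to\lim^1_iG_{ik}$ is trivial.

(b) Suppose also that the $G_{ij}$ are finitely generated and $\colim_j\lim_iG_{ij}=1$. Then for each $j$ there is a $k\ge j$ such that every $G_{lk}$ receives the trivial map from some $G_{ij}$, $i\ge l$. In particular, the induced maps on $\lim$ and $\lim^1$ are trivial.
\end{maintheorem}

Without local compactness, direct sequences have to be replaced by direct systems indexed by $\N^\N$, ordered coordinatewise. For finite sequences $s,t$ of natural numbers write $t\preceq s$ if their lengths satisfy $|t|\ge|s|$ and $t(m)\le s(m)$ for all $m<|s|$. A {\it web} $G$ consists of countable groups $G_s$, with $G_\emptyset=1$, and homomorphisms $G_t\to G_s$ for $t\preceq s$ that form a functor. For $\alpha\in\N^\N$ let $\alpha|i$ be its initial segment of length $i$, and let $G^\alpha$ be the tower of the groups $G_{\alpha|i}$. For $\alpha\le\beta$ there is a level map $G^\alpha\to G^\beta$. Put
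\[\Lim G=\colim_\alpha\lim G^\alpha,\qquad \Lim^1G=\colim_\alpha{\lim}^1G^\alpha.\]

\begin{maintheorem}\label{thmB}
Let $G$ be a web with trivial $\Lim^1G$, let $\alpha\in\N^\N$, and let $S_i\subset G_{\alpha|i}$ be finite sets.

(a) There are a $\beta\ge\alpha$ and a non-decreasing unbounded sequence $l_i\le i$ such that the image of each $S_i$ in $G_{\beta|l_i}$ lies in the image of $\lim G^\beta$.

(b) Let $G'\to G$ be a morphism of webs which is surjective on $\Lim$. Suppose that each $S_{i+1}$ maps into the subgroup generated by $S_i$. Then $\beta$ and the $l_i$ can be chosen so that the image of each $S_i$ in $G_{\beta|l_i}$ lies in the image of $G'_{\beta|l_i}$.
\end{maintheorem}

\subsection{Fine shape}

Fine shape \cite{M1} extends the strong shape of compacta to all metrizable spaces. We write $\pi_k(X,x)$ for the Steenrod--Sitnikov homotopy groups (pointed set if $k=0$), that is, the direct limits of the Steenrod homotopy groups of the compacta in $X$. The definitions are recalled in \S\ref{prelim}.

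Two Whitehead theorems in terms of these groups are known to us, both due to Melikhov. One concerns connected finite-dimensional compacta \cite{M0}. The other concerns finite-dimensional separable metrizable spaces that are locally compact, locally connected, and have trivial $\pi_0$ and $\pi_1$ \cite[\S1.3 and Theorem 8.1]{M2}. We remove local compactness and the condition on $\pi_1$ from the latter, and weaken local connectedness.

\begin{maintheorem}\label{thmC}
Let $X$ and $Y$ be finite-dimensional Polish spaces with trivial $\pi_0$, in each of which every compactum lies in a continuum. Let $n=\max(\dim X+1,\,\dim Y)$. If a fine shape morphism $f\colon(X,x)\to(Y,y)$ is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$, then it is a pointed fine shape equivalence.
\end{maintheorem}

Connected, locally connected Polish spaces satisfy both connectivity hypotheses (Lemma \ref{lc}). Hence we obtain:

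\begin{corollary*}
A pointed fine shape morphism between connected, locally connected, finite-dimensional Polish spaces is an equivalence if and only if it is bijective on all $\pi_k$.
\end{corollary*}

The locally compact case of the Corollary answers Problem 1.8 of \cite{M2}. The number $n$ is smaller by one than the bound in \cite[Theorem 8.1]{M2}. It cannot be lowered further, as the maps $S^{n-1}\to pt$ and $pt\to S^n$ show for $n\ge2$.

Neither connectivity hypothesis can be omitted from Theorem \ref{thmC}, by \cite[Examples 2.1(b) and 2.7]{M2}. Finite dimension is needed because of the Taylor compactum (see \cite[\S1]{M3}). In \S\ref{examples} we show that the Corollary fails for separable metrizable spaces and, under the continuum hypothesis, for completely metrizable spaces.

Problem 1.9 of \cite{M2} asks for an algebraic characterization of fine shape equivalences between connected finite-dimensional locally compact separable metrizable spaces. We give one that needs neither connectedness nor local compactness. Let $C$ be the Cantor set and $[C,X]$ the set of fine shape morphisms $C\to X$. For a representative $b$ of such a morphism, let $\Pi_k(X,b)$ be the group of fine shape classes $C\x S^k\to X$ based at $b$ (see \S\ref{model}).

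\begin{maintheorem}\label{thmD}
Let $X$ and $Y$ be nonempty finite-dimensional Polish spaces, and let $n=\max(\dim X+1,\,\dim Y)$. A fine shape morphism $f\colon X\to Y$ is an equivalence if and only if $[C,X]\to[C,Y]$ is bijective and, for every $b$, the map $\Pi_k(X,b)\to\Pi_k(Y,fb)$ is bijective for $1\le k<n$ and surjective for $k=n$.
\end{maintheorem}

Several ideas in the proofs come from elsewhere. Baire category was applied to non-abelian $\lim^1$ in \cite[Lemma 3.7]{M0}, and our webs imitate those in De Wilde's closed graph theorem \cite{DW}. Lemma \ref{choice} is a discrete form of the theorem of Christensen \cite{Ch} and Saint Raymond \cite{SR} that compact-covering maps of Polish spaces are inductively perfect. Homotopy groups based on sequences and trees are familiar from proper homotopy theory \cite{Br}, \cite{FTW}, \cite{BQ}, and testing on the Cantor set is in the spirit of Clausen and Scholze's condensed mathematics. Passing to non-degenerate bonding maps, as we do in \S\ref{step1}, is the theme of \cite{M3}.

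We have not been able to decide the following.

\begin{problem}
Does Theorem \ref{thmC} hold for separable metrizable spaces? (The spaces of Example \ref{bernstein} have nontrivial $\pi_0$.)
\end{problem}

\section{Examples}\label{examples}

\subsection{An incomplete example}

\begin{example}\label{bernstein}
There is a map between connected, locally connected subsets of $\R^3$ that is bijective on all $\pi_k$ but is not a fine shape equivalence.

Let $Y\subset\R^2$ be a Bernstein set. Thus $Y$ meets every uncountable compactum in continuum many points, and all compacta in $Y$ are countable. Let $p\colon\R^3\to\R^2$ be the projection. There are continuum many compacta $F\subset\R^3$ with $p(F)$ uncountable. By transfinite induction we can therefore define a function $Y\to\R$ whose graph $X$ meets all of them. In particular, $X$ is dense in $\R^3$.

Let $B=B'\x(a,b)$ be an open box, possibly unbounded. Suppose that $X\cap B$ is disconnected. Then it is covered by disjoint nonempty open sets $O_1,O_2\subset B$. The $\sigma$-compact set $B\but(O_1\cup O_2)$ misses $X$, so its projection $N$ is countable. But then $(B'\but N)\x(a,b)$ is a connected dense subset of $B$ lying in $O_1\cup O_2$, which is impossible. Hence $X$ is connected and locally connected. So is $Y$, since $Y\cap B'=p\big(X\cap(B'\x\R)\big)$.

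All compacta in $X$ and $Y$ are zero-dimensional. Hence fine shape morphisms from a compactum to either space are just continuous maps. So $\pi_0$ is the set of points, the other $\pi_k$ vanish, and $p\colon X\to Y$ is bijective on all $\pi_k$. Since $X$ is dense in $\R^3$, the inverse of $p|_X$ is discontinuous. Thus some map from the convergent sequence to $Y$ does not lift to $X$, and $p|_X$ is not a fine shape equivalence.
\end{example}

\subsection{A non-separable example}

\begin{example}
Assume the continuum hypothesis. Let $Y$ be the Hawaiian earring, the inverse limit of the wedges $Y_i$ of $i$ circles. Then $\pi_1(Y)=\Gamma=\lim\pi_1(Y_i)$, and the other $\pi_k(Y)$ are trivial.

Every finitely generated subgroup $\Lambda\subset\Gamma$ is free. Indeed, its images in the $\pi_1(Y_i)$ form a tower of surjections between free groups of bounded rank, and this tower stabilizes because such groups are Hopfian. So the $\Gamma$-module $\Z$ is a direct limit of $\aleph_1$ modules $\Z[\Gamma/\Lambda]$ of projective dimension $\le1$. By Osofsky's theorem \cite{Os}, a direct limit over a directed set of cardinality $\aleph_1$ raises projective dimension by at most $2$. By the Eilenberg--Ganea theorem there is then a $3$-dimensional simplicial complex $X$ of type $K(\Gamma,1)$. With its metric topology, $X$ is a complete ANR.

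The projections of $\Gamma$ are induced by pointed maps $X\to Y_i$ commuting with the bonding maps up to pointed homotopy. They assemble into a level-preserving map from $X\x[0,\infty)$ to the mapping telescope of the $Y_i$. Since $X$ is an ANR and $Y$ is compact, this defines a fine shape morphism $X\to Y$, which is bijective on all $\pi_k$. An inverse would factor through a finite complex, and $\Gamma$ would be countable. Thus separability cannot be omitted from Theorem \ref{thmC} or its Corollary.
\end{example}

\section{Preliminaries}\label{prelim}

\subsection{A model for fine shape}\label{model}

From now on $X$ and $Y$ are nonempty finite-dimensional Polish spaces. Embed them in a cube $I^d$, where they are $G_\delta$ sets. Let $H=I^d\x(0,1]$, and identify $I^d$ with the bottom face $I^d\x\{0\}$ of $\bar H=I^d\x I$. The last coordinate is called the {\it height}.

The subspace $X\cup H$ of $\bar H$ is an absolute retract. Indeed, a map into it from a closed subset $W_0$ of a metric space $W$ extends to a map $W\to\bar H$, and we may then raise the height of the image of each $w$ by $\dist(w,W_0)$, truncating at $1$. Raising heights also shows that $X$ is a Z-set in $X\cup H$. So $X\cup H$ and $Y\cup H$ may be used in the definition of fine shape \cite{M1}, which takes the following form.

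A sequence of sets $B_j\subset H$ {\it approaches $X$} if there is a compactum $K\subset X$ such that every neighborhood of $K$ in $\bar H$ contains almost all $B_j$. Equivalently, the upper topological limit of the $B_j$ in $\bar H$ lies in $X$. A map $\Phi\colon H\to H$ is {\it $X$-$Y$-approaching} if $\Phi(B_j)$ approaches $Y$ whenever $B_j$ approaches $X$. For a homotopy one requires the same of the images of the $B_j\x I$. Fine shape morphisms $X\to Y$ are the classes of such maps under such homotopies. In the pointed case, maps and homotopies must send the ray $R_x=\{x\}\x(0,1]$ into $R_y$.

By a {\it complex} we mean a countable, locally finite, finite-dimensional CW complex whose closed cells are subcomplexes. A map from a complex to $H$ is {\it approaching} if the images of its cells form an approaching sequence. By a {\it tree} we mean an infinite, locally finite rooted tree. We write $|w|$ for the distance from $w$ to the root, and $v'$ for the parent of a vertex $v$.

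For a tree $\T$ and an approaching map $b\colon\T\to H$, let $\Pi_k(X,b)$ be the group of approaching maps $\T\x S^k\to H$ equal to $b$ on $\T\x\{*\}$, up to approaching homotopy through such maps. For the ray $r(t)=(x,e^{-t})$, $t\in[0,\infty)$, this group is $\pi_k(X,x)$. Likewise $\pi_0(X)$ is the set of approaching homotopy classes of approaching rays \cite[\S\S3.2--3.3]{M2}.

The binary tree $\B$, compactified by its ends, is an absolute retract containing $C$ as a Z-set. So $[C,X]$ is the set of classes of approaching maps $b\colon\B\to H$. The groups in Theorem \ref{thmD} are the $\Pi_k(X,b)$ for these $b$.

\subsection{Gauges}

Let $E$ be a space with a base ray $r\colon[0,\infty)\to E$. A {\it gauge} on $E$ is a family of open sets $O_{mq}$, $m,q\in\N$, increasing in $q$, with $r\big((m,\infty)\big)\subset O_{mq}$. A sequence of sets $B_j\subset E$ is {\it approaching} if for each $m$ there is a $q$ such that $O_{mq}$ contains almost all $B_j$. Approaching maps from complexes are defined as before. For a finite sequence $s$ put
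\[E_s=\bigcap\big\{O_{m,s(m)}\;\big|\; m<|s|,\ s(m)\le|s|\big\},\]
the empty intersection being $E$. Then $E_t\subset E_s$ for $t\preceq s$, and $E_s$ contains $r\big([|s|,\infty)\big)$.

If $B_j\subset E_{\alpha|l_j}$ with $l_j\to\infty$, then $(B_j)$ is approaching. Conversely, for an approaching sequence there is an $\alpha$ with $B_j\subset E_{\alpha|j}$ for all $j$: take $\alpha(m)$ so large that $B_j\subset O_{m,\alpha(m)}$ for $j\ge\alpha(m)$.

Homotopy groups of $E_s$ are based at $r(|s|)$, and base points are moved along $r$ without mention. If $E$ is simply connected and the groups $\pi_1(E_s)$ are countable, they form a web. The next lemma is the only place in the proof of Theorem \ref{thmD} where completeness is used.

\begin{lemma}\label{gauge}
For every ray $r$ in $H$ approaching $X$ there is a gauge on $(H,r)$ whose approaching sequences are precisely those that approach $X$.
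\end{lemma}

\begin{proof}
Write $I^d\but X=\bigcup_mF_m$ with $F_m$ compact. Choose numbers $\eta_m\to0$ such that $\eta_m$ exceeds all heights on $r\big([m,\infty)\big)$. Choose $c_m>0$ smaller than the distance from $F_m$ to the image of $r$. Let $O_{mq}$ consist of the points of height $<\eta_m$ at distance $>c_m/(q+1)$ from $F_m$. A sequence is approaching for this gauge if and only if its upper limit lies in $I^d$ and misses every $F_m$.
\end{proof}

\subsection{The pair associated with a morphism}

Represent $f\colon X\to Y$ by $\Phi\colon H\to H$, and let $r(t)=(x,e^{-t})$ for some $x\in X$. Let $O^X_{mq}$ and $O^Y_{mq}$ be the gauges given by Lemma \ref{gauge} for the rays $r$ and $\Phi r$. In place of a mapping cylinder we use
\[M=H\x H\ \supset\ A=\{(p,\Phi(p))\mid p\in H\}.\]
We identify $A$ with $H$ by the first projection. The base ray is $r\subset A$, and the gauges are
\[O^M_{mq}=H\x O^Y_{mq},\qquad O^A_{mq}=O^X_{mq}\cap\Phi^{-1}(O^Y_{mq}).\]
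A sequence is approaching in $A$ when it approaches $X$. It is approaching in $M$ when its second projection approaches $Y$. Since $H$ is contractible, the inclusion $A\subset M$ induces the same maps as $f$ on approaching homotopy classes and on the $\Pi_k$.

The spaces $M$ and $A$ are contractible, and $A_s\subset M_s$ are open subsets of the separable manifolds $A$ and $M$. Hence $\pi_1(A_s)$, $\pi_1(M_s)$ and $\pi_k(M_s,A_s)$, $k\ge2$, are webs.

A map $u\colon(W,W')\to(M,A)$ of a pair of complexes is {\it approaching} if $u$ is approaching in $M$ and $u|_{W'}$ is approaching in $A$. A {\it compression} of $u$ is an approaching homotopy rel $W'$ from $u$ to an approaching map into $A$.

The usual proofs of the homotopy extension property, of the change of base point, and of the exactness of the sequence of a pair work cell by cell. So they apply to approaching maps. In the same way, an approaching homotopy of pairs ending in an approaching map into $A$ can be turned into a compression.

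We shall study two conditions, in which $S^{-1}=\emptyset$:
\begin{itemize}
\item[$(\mathrm T_k)$] for every tree $\T$, every approaching map $\T\x(D^k,S^{k-1})\to(M,A)$ has a compression;
\item[$(\mathrm N_k)$] every approaching map $\N\x(D^k,S^{k-1})\to(M,A)$ has a compression.
\end{itemize}
Maps of finite complexes always have compressions, because $M$ and $A$ are contractible.

\section{Auxiliary constructions}

\subsection{Uniform choice}

A subset of $\N^\N$ is {\it bounded} if it has an upper bound, or equivalently compact closure.

\begin{lemma}\label{choice}
For $j\in\N$ let $\alpha_j\in\N^\N$, and let $\Omega_j\subset\N^\N$ be a nonempty set. Call $J\subset\N$ small if $\{\alpha_j\mid j\in J\}$ is bounded. Suppose that for every small $J$ there is a bounded family $\omega_j\in\Omega_j$, $j\in J$. Then there is a single family $\omega_j\in\Omega_j$, $j\in\N$, that is bounded on every small $J$.
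\end{lemma}

\begin{proof}
Call a pair $(s,t)$ of finite sequences {\it good} if the following holds: whenever $J$ is small and $\alpha_j$ extends $s$ for all $j\in J$, there is a bounded family $\omega_j\in\Omega_j$, $j\in J$, with $\omega_j(m)\le t(m)$ for all $m<|t|$. By hypothesis $(\emptyset,\emptyset)$ is good.

Let $(s,t)$ be good and let $\alpha\in\N^\N$ extend $s$. We claim that $(\alpha|l,\,t^\frown l)$ is good for some $l>|s|$. Otherwise, for each $l>|s|$ choose a small set $J_l$ witnessing the failure. The union $J$ of the $J_l$ is small, since $\alpha_j(m)=\alpha(m)$ for $j\in J_l$ with $l>m$. Since $(s,t)$ is good, there is a bounded family on $J$ satisfying the bounds $t$. Its next coordinate is bounded by some $l>|s|$. This contradicts the choice of $J_l$.

Start from $(\emptyset,\emptyset)$ and apply the claim repeatedly, each time taking the least $l$. For each $\alpha$ we get a sequence $\beta(\alpha)=(l_0,l_1,\dots)$ such that every pair $\big(\alpha|l_q,\,(l_0,\dots,l_q)\big)$ is good. The numbers $l_0,\dots,l_q$ are determined by $\alpha|l_q$, so $\beta\colon\N^\N\to\N^\N$ is continuous.

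Applying goodness to $J=\{j\}$, choose $\omega_j\in\Omega_j$ with $\omega_j(m)\le\beta(\alpha_j)(m)$ for all $m\le j$. If $J$ is small, the $\beta(\alpha_j)$, $j\in J$, are bounded by continuity. For each $m$ the displayed inequality fails for only finitely many $j$. So the $\omega_j$, $j\in J$, are bounded too.
\end{proof}

\begin{lemma}\label{uniform}
Assume $(\mathrm N_k)$. Let $\sigma_j\colon(D^k,S^{k-1})\to(M,A)$, $j\in\N$, be arbitrary maps. Then they have compressions $h_j$ such that $(h_j)_{j\in J}$ is approaching whenever $(\sigma_j)_{j\in J}$ is.
\end{lemma}

\begin{proof}
For a pair of sets $(B,B')\subset(M,A)$ define $w_j(B,B')\in\N^\N$ as follows. Its $m$th coordinate is the least $q<j$ with $(B,B')\subset(O^M_{mq},O^A_{mq})$, and is $j$ if there is no such $q$. A family $(B_j,B'_j)_{j\in J}$ is approaching if and only if $\{w_j(B_j,B'_j)\mid j\in J\}$ is bounded.

Apply Lemma \ref{choice} with $\alpha_j=w_j\big(\sigma_j(D^k),\sigma_j(S^{k-1})\big)$. Take for $\Omega_j$ the set of all $w_j\big(h(D^k\x I),\,h(D^k\x\{1\})\big)$, where $h$ runs over the compressions of $\sigma_j$.
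\end{proof}

\subsection{The space of relative disks}\label{disks}

For $k\ge1$ let $E^k$ be the space of pairs $(t,\sigma)$, where $t\in[0,\infty)$ and $\sigma$ is a map $(D^k,S^{k-1},*)\to(M,A,r(t))$. Its base ray consists of the pairs in which $\sigma$ is constant. Its gauge consists of the sets
\[\{(t,\sigma)\mid t>m,\ \sigma(D^k)\subset O^M_{mq},\ \sigma(S^{k-1})\subset O^A_{mq}\}.\]
Each $E^k_s$ is a fibration over an interval whose fiber is the space of pointed maps $(D^k,S^{k-1})\to(M_s,A_s)$. Hence $\pi_1(E^k_s)=\pi_{k+1}(M_s,A_s)$ as webs.

An approaching map $\T\to E^k$ is an approaching map $\T\x(D^k,S^{k-1})\to(M,A)$ whose base points run along $r$ to infinity. In particular, the approaching homotopy classes of rays in $E^k$ form the $k$th relative Steenrod--Sitnikov homotopy set of $(M,A)$.

\section{Webs and their colimits}

In this section we prove Theorems \ref{thmB} and \ref{thmA}. We use the following consequence of the Jankov--von Neumann theorem \cite[18.1, 21.6 and 8.38]{Ke}:
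\begin{itemize}
\item[(JvN)] a continuous surjection between Polish spaces has a continuous section over some dense $G_\delta$ subset of its range.
\end{itemize}
For terms or threads of a tower, we write $g\equiv_lg'$ if $g$ and $g'$ have the same image at level $l$. Thus a sequence $(z_i)$ represents the trivial element of $\lim^1$ if and only if there is a sequence $(h_i)$ with
\begin{equation}\label{cob}
h_{i+1}\equiv_i h_iz_i\qquad\text{for all }i.
\end{equation}
All countable groups carry the discrete topology.

\subsection{The case of lim$^1$}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Let $Z=\prod_iG_{\alpha|i}$. Consider the triples $(z,\beta,h)$ in which $z\in Z$, $\beta\ge\alpha$, and $h\in\prod_iG_{\beta|i}$ satisfies \eqref{cob} in $G^\beta$. They form a closed subset of the Polish space $Z\x\N^\N\x\prod_i\bigsqcup_{|s|=i}G_s$. By hypothesis this subset projects onto $Z$. By (JvN) the projection has a continuous section over a dense $G_\delta$ set $Z_0$.

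The countable group $\bigoplus_iG_{\alpha|i}$ acts on $Z$ by left translations. By the Baire theorem there is a $z$ whose entire orbit lies in $Z_0$. Add $z_i$ to $S_i$. For $a\in S_i$ let $z^{i,a}$ be obtained from $z$ by replacing $z_i$ with $az_i$. Let $(\beta^0,h)$ and $(\beta^{i,a},h^{i,a})$ be the values of the section at $z$ and at $z^{i,a}$.

The sets $S_i$ are finite, so the points $z^{i,a}$ form a sequence converging to $z$. Hence $(\beta^{i,a},h^{i,a})\to(\beta^0,h)$. It follows that $\beta^0$ and all the $\beta^{i,a}$ have a common upper bound $\beta$. It also follows that there is a non-decreasing unbounded sequence $l_i\le i$ such that $\beta^{i,a}|l_i=\beta^0|l_i$ and $h^{i,a}_{l_i}=h_{l_i}$ for all $a\in S_i$. (For small $i$ we can take $l_i=0$, as $G_\emptyset=1$.) From now on we work in $G^\beta$, and we put $\Gamma=\lim G^\beta$.

Fix $a\in S_i$ and write $h'=h^{i,a}$. By \eqref{cob}, the elements $h'_jh_j^{-1}$, $j>i$, define a thread $\theta_{i,a}\in\Gamma$, and $\theta_{i,a}\equiv_ih'_iah_i^{-1}$. Moreover,
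\[h'_i\equiv_{l_i}h'_{l_i}z_{l_i}\cdots z_{i-1}\equiv_{l_i}h_i.\]
Therefore
\begin{equation}\label{conj}
\theta_{i,a}\equiv_{l_i}h_iah_i^{-1}.
\end{equation}

It remains to remove the conjugation. Let $\gamma_i=\theta_{i,z_i}$. By \eqref{cob} and \eqref{conj}, $\gamma_i\equiv_{l_i}h_{i+1}h_i^{-1}$. So the elements $g_i=(\gamma_{i-1}\cdots\gamma_0)^{-1}h_i\in G_{\beta|i}$ satisfy $g_{i+1}\equiv_{l_i}g_i$. Since $l_i$ is non-decreasing and unbounded, there is a $g\in\Gamma$ with $g\equiv_{l_i}g_i$ for all $i$. Thus $h_i\equiv_{l_i}\gamma_{i-1}\cdots\gamma_0g$, that is, $h_i$ agrees with a thread at level $l_i$. By \eqref{conj}, so does every $a\in S_i$.
\end{proof}

\subsection{The case of lim}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Take $\beta$ and $l_i$ from (a), and let $\Gamma=\lim G^\beta$. For $a\in S_i$ choose $\tilde a\in\Gamma$ with $\tilde a\equiv_{l_i}a$, taking $\tilde a=1$ if $i=0$.

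For $a\in S_{i+1}$, express the image of $a$ in $G_{\alpha|i}$ as a word in $S_i$. Let $\tilde w_a$ be the same word in the chosen lifts of the elements of $S_i$. Then $\gamma_a=\tilde a\tilde w_a^{-1}$ satisfies $\gamma_a\equiv_{l_i}1$. So the $\gamma_a$ form a sequence converging to $1$ in the Polish group $\Gamma$. By induction on $i$, the subgroup they generate contains all the $\tilde a$.

Consider the triples $(z,\beta',z')$ in which $z\in\Gamma$, $\beta'\ge\beta$, and $z'\in\lim G'^{\beta'}$ has the same image in $\lim G^{\beta'}$ as $z$. As before they form a Polish space, and by hypothesis it projects onto $\Gamma$. Take a continuous section over a dense $G_\delta$ set $Z_0$, and a point $z$ such that $z$ and all the $\gamma_az$ lie in $Z_0$.

Since $\gamma_az\to z$, the sequences $\beta'$ assigned to these points have an upper bound $\beta''$. Consider the subgroup of $\Gamma$ consisting of the elements whose images in $\lim G^{\beta''}$ lift to $\lim G'^{\beta''}$. It contains $z$ and all the $\gamma_az$, hence all the $\gamma_a$, hence all the $\tilde a$. So $\beta''$ and the $l_i$ are as required.
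\end{proof}

\subsection{Direct sequences}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $G_s=G_{|s|,s(0)}$ for $s\ne\emptyset$. This is a web whose $\Lim$ and $\Lim^1$ are the colimits in the statement. Fix an $\alpha$ with $\alpha(0)=j$. Part (b) follows from Theorem \ref{thmB}(b), with $G'$ trivial and $S_i$ a generating set of $G_{\alpha|i}$.

For (a), let $\Gamma_{lk}$ be the image of $\lim_iG_{ik}$ in $G_{lk}$. We claim that there is a $k\ge j$ such that, for every $l$, some $G_{ij}$ maps into $\Gamma_{lk}$. Suppose not. Then for each $k\ge j$ there are an $l(k)\ge1$ and elements $a_{ik}\in G_{ij}$, $i\ge l(k)$, whose images in $G_{l(k),k}$ lie outside $\Gamma_{l(k),k}$. Apply Theorem \ref{thmB}(a) to $S_i=\{a_{ik}\mid j\le k\le i,\ l(k)\le i\}$. This gives a contradiction for $k=\beta(0)$ and large $i$.

By the claim, the map from the $j$th tower to the $k$th factors, in the pro-category, through the tower of surjections $(\Gamma_{lk})_l$. The latter has trivial $\lim^1$.
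\end{proof}

\section{Applications to topology}

In this section we deduce the conditions $(\mathrm T_k)$ from the hypotheses of Theorem \ref{thmC}.

\subsection{Straightening a tree}

\begin{lemma}\label{tree}
Let $E$ be a simply connected gauged space with countable groups $G_s=\pi_1(E_s)$. Suppose that every approaching ray in $E$ is approaching homotopic to $r$.

(a) $\Lim^1G$ is trivial.

(b) Let $u\colon\T\to E$ be an approaching map of a tree. Suppose that the points $u(v)$, for all vertices $v$, can be joined to the points $r(|v|)$ by an approaching sequence of paths. Then $u$ is approaching homotopic to the map $w\mapsto r(|w|)$.
\end{lemma}

\begin{proof}
(a) Given $z_i\in G_{\alpha|i}$, form a ray that on $[i,i+1]$ traverses a loop representing $z_i$ and then $r|_{[i,i+1]}$. An approaching homotopy from $r$ to this ray sends each $[i,i+1]\x I$ into $E_{\beta|i}$, for some $\beta\ge\alpha$. The tracks of the integer points are loops, and their classes $h_i$ satisfy \eqref{cob}.

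(b) By homotopy extension we may assume that $u(v)=r(|v|)$ for all vertices $v$. Choose $\alpha$ so that every edge $[v',v]$ with $|v'|=i$ is mapped into $E_{\alpha|i}$. Closed up along $r$, the image of this edge defines an element $a_v\in G_{\alpha|i}$. There are finitely many of these elements for each $i$. By (a) and Theorem \ref{thmB}(a), there are $\beta$, $l_i$ and threads $\theta_v\in\lim G^\beta$ with $\theta_v\equiv_{l_i}a_v$.

Define threads $\Theta_v$ by $\Theta_v=\Theta_{v'}\theta_v$, starting with $1$ at the root. Move each vertex $v$ along a loop in $E_{\beta|j}$, $j=|v|$, that represents $\Theta_v^{-1}$. The edge $[v',v]$ now represents $\Theta_{v'}a_v\Theta_v^{-1}$, which is trivial in $G_{\beta|l_i}$. So it can be deformed to $r|_{[i,i+1]}$ within $E_{\beta|l_i}$, keeping its ends fixed. Since $l_i\to\infty$, the resulting homotopy is approaching.
\end{proof}

\subsection{From rays to trees}

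\begin{proposition}\label{rays}
Under the hypotheses of Theorem \ref{thmC}, $(\mathrm T_k)$ holds for $0\le k\le n$.
\end{proposition}

\begin{proof}
By hypothesis, every approaching ray in $A$ or in $M$ is approaching homotopic to $r$. By the exact sequence of the pair, the relative Steenrod--Sitnikov homotopy sets of $(M,A)$ are trivial in degrees $1,\dots,n$. So Lemma \ref{tree} applies to $A$, to $M$, and to $E^1,\dots,E^n$.

Consider an approaching map of a tree into $A$. Its vertices approach a compactum in $X$, which we enlarge to a continuum containing $x$. The $\varepsilon$-neighborhood of this continuum in $H$ is path connected for every $\varepsilon>0$. So the vertices can be joined to the base ray as Lemma \ref{tree}(b) requires, and the map is approaching homotopic to $w\mapsto r(|w|)$. The same argument, with $Y$ in place of $X$, applies to trees in $M$. This proves $(\mathrm T_0)$.

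Now let $1\le k\le n$. Define a morphism of webs $G'\to G$ to be
\[\pi_1(A_s)\to\pi_1(M_s)\ \text{ if }k=1,\qquad 1\to\pi_k(M_s,A_s)\ \text{ if }k\ge2.\]
Then $\Lim^1G$ is trivial by Lemma \ref{tree}(a), applied to $M$ or to $E^{k-1}$ respectively.

Moreover, $\Lim G'\to\Lim G$ is surjective. Indeed, given a thread in $\lim G^\alpha$, join representatives of its consecutive terms by homotopies. This yields an approaching family over $[0,\infty)$, based at $r$, of loops in $M$ if $k=1$ and of relative $k$-disks if $k\ge2$. By hypothesis the family has a based approaching homotopy into $A$ if $k=1$, and to the constant family if $k\ge2$. For a large enough $\beta$, the restrictions of this homotopy to the integer points show that the thread comes from $\lim G'^\beta$.

Let $u\colon\T\x(D^k,S^{k-1})\to(M,A)$ be approaching. We have seen that trees in $A$ can be straightened. So we may assume that $u(w,*)=r(|w|)$, and, if $k=1$, that the same holds for the other endpoint of $D^1$. Then $u$ is an approaching map $\T\to E^k$.

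For a large enough $\alpha$, the disk over each vertex $v$ with $|v|=i$ represents an element $a_v\in G_{\alpha|i}$, and $a_v$ maps to $a_{v'}$. Apply Theorem \ref{thmB}(b) to the sets $S_i=\{a_v\mid |v|=i\}$. It gives $\beta$ and $l_i\to\infty$ such that the disk over $v$ is trivial in $\pi_k(M_{\beta|l_i},A_{\beta|l_i})$. In other words, the vertices of $\T$ can be joined to the base ray of $E^k$ by an approaching sequence of paths. By Lemma \ref{tree}(b), $u$ is approaching homotopic, as a map of pairs, to the map $(w,p)\mapsto r(|w|)$ into $A$. Hence $u$ has a compression.
\end{proof}

\subsection{Locally connected spaces}

\begin{lemma}\label{lc}
If $X$ is connected and locally connected, then every compactum in $X$ lies in a continuum, and $\pi_0(X)$ is trivial.
\end{lemma}

\begin{proof}
By the Mazurkiewicz--Moore--Menger theorem \cite[\S50]{Ku}, $X$ is path connected and locally path connected. Let $K\subset X$ be a compactum containing $x$. Then any points $x_j,x'_j\in K$ with $\dist(x_j,x'_j)\to0$ can be joined by paths in $X$ whose diameters tend to $0$. The union of $K$ with such paths is compact.

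Take $N_0=\{x\}$ and finite $2^{-i}$-dense subsets $N_i\subset K$ for $i\ge1$. Join each point of $N_{i+1}$ to a nearest point of $N_i$ in this way. The closure of the union of these paths is a continuum in $X$ containing $K$.

Next let $\rho$ be a ray approaching $K$. Choose $0=t_0<t_1<\dots$ tending to infinity so that the diameters of the sets $\rho([t_j,t_{j+1}])$ tend to $0$. Let $x_0=x$, and for $j\ge1$ let $x_j$ be a point of $K$ nearest to $\rho(t_j)$. Joining consecutive $x_j$ as above gives a path $\gamma\colon[0,\infty)\to X$ whose image has compact closure in $X$, with $\gamma(0)=x$ and $\dist(\gamma(t),\rho(t))\to0$. The linear homotopy from $\rho$ to the ray $(\gamma(t),e^{-t})$ is approaching. So is the homotopy $(\gamma(\tau t),e^{-t})$, $\tau\in I$, which joins that ray to $r$.
\end{proof}

\section{The Whitehead theorem}

Theorem \ref{thmC} follows from Proposition \ref{rays} and the next result. We deduce Theorem \ref{thmD} from it at the end of the section.

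\begin{theorem}\label{main}
Let $n=\max(\dim X+1,\,\dim Y)$. If $(\mathrm T_k)$ holds for $0\le k\le n$, then $f$ is a fine shape equivalence. If moreover $\Phi(R_x)\subset R_y$, then it is a pointed fine shape equivalence.
\end{theorem}

The proof takes three steps. In the first two we are given an approaching sequence $\sigma_j\colon(D^k,S^{k-1})\to(M,A)$, and we must compress it.

Choose a nonempty compactum $K\subset X$ approached by the sets $\sigma_j(S^{k-1})$. Choose a compactum $L\subset Y$ approached by the second projections of the sets $\sigma_j(D^k)$, and also by the $\Phi$-images of the $1/j$-neighborhoods of $K$ in $H$. Take decreasing sequences of compact polyhedral neighborhoods $K_i$ of $K$ and $L_i$ of $L$ in $I^d$, with intersections $K$ and $L$, and numbers $\delta_i,\varepsilon_i$ decreasing to $0$. Put
\[V_i=K_i\x(0,\delta_i]\subset A,\qquad U_i=H\x\big(L_i\x(0,\varepsilon_i]\big)\subset M.\]
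We can arrange that $V_i\subset U_i$ and $(U_0,V_0)=(M,A)$. The sequence $(U_i,V_i)$ is approaching, and $\sigma_j$ maps into $(U_{i_j},V_{i_j})$ for some $i_j\to\infty$.

\subsection{Step 1: $(\mathrm N_k)$ for $k\le n$}\label{step1}

Both $U_i$ and $V_i$ have the homotopy type of compact polyhedra. So there are finite simplicial pairs $(P_i,Q_i)$ and maps $u_i\colon(P_i,Q_i)\to(U_i,V_i)$ that are homotopy equivalences on both terms. Every map of a finite CW pair into $(U_i,V_i)$ lifts through $u_i$ up to a homotopy of pairs. Subdividing the $P_i$ one after another, we may therefore assume that $Q_i$ is a full subcomplex of $P_i$, and that there are simplicial maps $p_i\colon(P_{i+1},Q_{i+1})\to(P_i,Q_i)$ with $u_ip_i\simeq u_{i+1}$ in $(U_i,V_i)$.

The maps $p_i$ may collapse simplices, and may send simplices outside $Q_{i+1}$ into $Q_i$. To avoid both effects we pass to larger complexes. Let $\hat P_i$ be the $\Delta$-complex whose $l$-simplices, for $l\le k$, are the sequences
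\[\big((v_0,e_0),\dots,(v_l,e_l)\big).\]
Here $v_0,\dots,v_l$ are vertices of one simplex of $P_i$, with repetitions allowed. The labels $e_0,\dots,e_l$ are $0$ or $1$, and the label $0$ is allowed only on vertices of $Q_i$. Faces are obtained by omitting terms. Let $\hat Q_i$ consist of the simplices all of whose labels are $0$.

Since $Q_i$ is full, there is a simplexwise affine projection $(\hat P_i,\hat Q_i)\to(P_i,Q_i)$. It has a section over the pair of $k$-skeleta: order the vertices of $P_i$, and give the label $0$ precisely to those in $Q_i$. Applying $p_i$ to the vertices and keeping the labels defines a map $\hat p_i\colon\hat P_{i+1}\to\hat P_i$ covering $p_i$. This map sends $l$-simplices onto $l$-simplices, and $\hat p_i^{-1}(\hat Q_i)=\hat Q_{i+1}$.

Let $(W,W')$ be the mapping telescope of the pairs $(\hat P_i,\hat Q_i)$. The maps $u_i$ and the homotopies between them define an approaching map $u\colon(W,W')\to(M,A)$. Let $W_{-1}=W'$, and let $W_l$ be the union of $W'$ with the telescope of the $l$-skeleta. Then $W_l$ is obtained from $W_{l-1}$ by attaching $\F_l\x\Delta^l$ along $\F_l\x\partial\Delta^l$. Here $\F_l$ is the telescope of the finite sets of $l$-simplices of $\hat P_i$ not in $\hat Q_i$. It is a finite disjoint union of locally finite rooted trees, some of which may be finite. Applying $(\mathrm T_l)$ and homotopy extension for $l=0,\dots,k$ in turn, we obtain a compression of $u$.

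Restricting to the sections, we get an approaching sequence of compressions of the maps $u_i|_{(P_i^{(k)},Q_i^{(k)})}$. By lifting and cellular approximation, $\sigma_j$ is homotopic in $(U_{i_j},V_{i_j})$ to a map that factors through the $i_j$th of them. Since $i_j\to\infty$, this proves $(\mathrm N_k)$.

\subsection{Step 2: $(\mathrm N_k)$ for all $k$}

The compactum $K$ has arbitrarily fine finite covers of order $\le\dim X+1$ by open subsets of $I^d$. A canonical map from a neighborhood of $K$ to the nerve of such a cover, followed by a suitable simplexwise affine map to $I^d$, is close to the inclusion. The same applies to $L$. Hence for each $i$ there are $i''>i'>i$ and factorizations of the inclusions, up to homotopy,
\[V_{i''}\to K'\xrightarrow{\ a\ }V_{i'},\qquad U_{i'}\xrightarrow{\ c\ }L'\xrightarrow{\ c'\ }U_i,\]
where $K'$ and $L'$ are compact polyhedra with $\dim K'\le\dim X$ and $\dim L'\le\dim Y$.

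Let $\rho_t\colon U_{i'}\to U_i$ be a homotopy from the inclusion to $c'c$. Let $Z_i$ be the mapping cylinder of $ca\colon K'\to L'$. The homotopy $\rho_ta$ and the map $c'$ define a map $v_i\colon(Z_i,K')\to(U_i,V_i)$.

Every map $\sigma\colon(D^k,S^{k-1})\to(U_{i''},V_{i''})$ factors through $v_i$ up to homotopy in $(U_i,V_i)$. To see this, first deform $\sigma$ in $(U_{i'},V_{i'})$ so that $\sigma|_{S^{k-1}}=a\tau$ for some $\tau\colon S^{k-1}\to K'$. Then $\rho_t\sigma$ gives a homotopy rel $S^{k-1}$ to the map which is $\rho_ta\tau$ on a collar and $c'c\sigma$ on the rest of the disk. That map factors through $v_i$.

Each $(Z_i,K')$ is homotopy equivalent to a finite simplicial pair of dimension $\le n$, and the sequence $(v_i)$ is approaching. Apply $(\mathrm N_0),\dots,(\mathrm N_n)$ in turn to the cells of the disjoint union of these pairs. This gives an approaching sequence of compressions of the $v_i$. Almost all $\sigma_j$ factor as above through some $v_i$, with $i\to\infty$ as $j\to\infty$. This proves $(\mathrm N_k)$ for every $k$.

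\subsection{Step 3: The inverse morphism}

Triangulate $H$ so that the diameters of the simplices tend to $0$ and $R_x$, $R_y$ are subcomplexes. Let $W$ be $H$, or $H\x I$ with the product cell structure, and let $Z$ be $X$ or $Y$. Call a map from a subcomplex of $W$ to $M$ or $A$ {\it $Z$-admissible} if it has the following property: whenever the projections to $H$ of a sequence of distinct cells approach $Z$, the images of these cells form an approaching sequence. Admissible homotopies are defined in the same way, using the tracks of the cells.

Since the simplices form a null sequence, a map $H\to A$ is $Z$-admissible precisely when it is $Z$-$X$-approaching. A map $H\to M$ is $Z$-admissible precisely when its second coordinate is $Z$-$Y$-approaching. The same holds for homotopies.

\begin{lemma}\label{extend}
Let $u\colon W\to M$ be $Z$-admissible and let $W'\subset W$ be a subcomplex. Every $Z$-admissible homotopy from $u|_{W'}$ to a $Z$-admissible map into $A$ extends to a $Z$-admissible homotopy from $u$ to a $Z$-admissible map into $A$.
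\end{lemma}

\begin{proof}
Suppose that the homotopy is defined on $W'\cup W^{(k-1)}$. For each $k$-cell $e$ not in $W'$, the map already defined on $e\x\{0\}\cup\partial e\x I$ is a relative disk $\sigma_e\colon(D^k,S^{k-1})\to(M,A)$. Choose compressions of all the $\sigma_e$ by Lemma \ref{uniform}, and use them to extend the homotopy over the sets $e\x I$.

If a sequence of distinct $k$-cells approaches $Z$, then so does the family of their faces. Hence the corresponding disks $\sigma_e$ form an approaching sequence, and so do their compressions. Thus the extended homotopy and its final map are $Z$-admissible. The induction terminates because $W$ is finite-dimensional.
\end{proof}

First apply Lemma \ref{extend} with $W=H$ and $Z=Y$ to the map $u(z,t)=\big((x,t),(z,t)\big)$. In the unpointed case take $W'=\emptyset$. In the pointed case take $W'=R_y$, with the homotopy that moves the second coordinate linearly to the $\Phi$-image of the first. We obtain a $Y$-$X$-approaching map $\Psi$ and a $Y$-$Y$-approaching homotopy $\kappa_\tau$ from $\id$ to $\Phi\Psi$. In the pointed case $\Psi(R_y)\subset R_x$ and $\kappa_\tau(R_y)\subset R_y$.

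Next apply the lemma with $W=H\x I$ and $Z=X$ to the map
\[u(p,\tau)=\big((1-\tau)p+\tau\Psi\Phi(p),\ \kappa_\tau\Phi(p)\big).\]
It sends $H\x\partial I$ into $A$, and is $X$-admissible there as a map into $A$. We use the stationary homotopy on $H\x\partial I$. In the pointed case we also use, on $R_x\x I$, the homotopy that moves the second coordinate linearly to the $\Phi$-image of the first. The resulting map $H\x I\to A$ is an $X$-$X$-approaching homotopy from $\id$ to $\Psi\Phi$, and in the pointed case it preserves $R_x$.

Thus $\Psi$ represents an inverse of $f$. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Theorem \ref{thmD}]
A fine shape equivalence induces a bijection on $[C,-]$. By the usual change of base point it also induces isomorphisms on all the $\Pi_k$.

Conversely, assume the conditions of the theorem. Surjectivity on $[C,-]$ is $(\mathrm T_0)$ for the tree $\B$. Let $1\le k\le n$, let $u\colon\B\x(D^k,S^{k-1})\to(M,A)$ be approaching, and put $b=u|_{\B\x\{*\}}$. Injectivity on $\Pi_{k-1}$, or on $[C,-]$ if $k=1$, lets us deform $u$ so that $u(w,p)=b(w)$ for all $p\in S^{k-1}$. Surjectivity on $\Pi_k$ then gives a compression. So $(\mathrm T_k)$ holds for $\B$.

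The end space of any tree $\T$ is a nonempty zero-dimensional compactum, and hence a retract of $C$. Proper homotopy classes of proper maps between trees correspond bijectively to continuous maps between their end spaces. So there are proper maps $\T\xrightarrow{\iota}\B\xrightarrow{\rho}\T$ with $\rho\iota$ properly homotopic to the identity. Given an approaching map $u$ on $\T\x(D^k,S^{k-1})$, compress $u\circ(\rho\x\id)$ and compose with $\iota\x\id$. This shows that $u$ has a compression. Thus $(\mathrm T_k)$ holds for all $k\le n$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
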